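\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref,cite}

\newcommand{\cO}{\ensuremath{\mathcal O}}
\newcommand{\cT}{\ensuremath{\mathcal T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Approximating the Jump Number of Interval Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jump number problem asks for a linear extension of a partial order in which as few consecutive pairs as possible are incomparable. The problem is NP-hard for interval orders. For this class, three different $1.5$-approximation algorithms were found in the 1990s (Felsner 1990, Mitas 1991, Sys{\l}o 1995), and the ratio was later lowered to $1.484$ (Krysztowiak 2013). Our main result is a deterministic polynomial-time algorithm with ratio $9/7<1.286$. It uses a greedy rule for partitioning a graph into edges and odd cycles, applied to two instances derived from the order. On the negative side, we prove that the jump number of interval orders is APX-hard, so it has no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
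\end{abstract}

\section{Introduction}

Suppose that jobs with precedence constraints are processed on one machine, and that a setup is needed whenever a job is not directly preceded by one of its own predecessors. Minimizing the number of setups is the jump number problem, one of the classical optimization problems on ordered sets. It goes back to Chein and Martin \cite{CM72}, and it is NP-hard in general \cite{Pul81}.

Interval orders have been the main setting for approximation algorithms for this problem. Mitas \cite{Mit91} proved that it remains NP-hard for them. Felsner \cite{Fel90}, Mitas \cite{Mit91} and Sys{\l}o \cite{Sys95} each gave a $1.5$-approximation algorithm. About two decades later, Krysztowiak \cite{Kry13} showed that $1.5$ is not the limit by obtaining the ratio $1.484$. As far as we know, the published guarantees have stayed at about $1.48$, and the existence of an approximation scheme has remained open.

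We improve the ratio to $9/7$, and we rule out an approximation scheme unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Basic definitions}

\subsubsection*{Jumps and bumps.}
Let $P=(S,\prec)$ be a strict partial order with $n=|S|\geq 1$ elements. A \emph{linear extension} of $P$ is a listing of $S$ in which $x$ comes before $y$ whenever $x\prec y$. A pair $(x,y)$ of consecutive elements in the list is a \emph{bump} if $x\prec y$, and a \emph{jump} otherwise. The numbers of jumps and bumps add up to $n-1$. The \emph{jump number} $s(P)$ is the minimum number of jumps in a linear extension.

\subsubsection*{Interval orders.}
We call $P$ an \emph{interval order} if there are real intervals $[a_x,b_x]$ $(x\in S)$ such that $x\prec y$ if and only if $b_x<a_y$. Such intervals can be computed from $P$ in polynomial time; see \cite{Fis85} for background. Write $[m]=\{1,\dots,m\}$. A representation is \emph{canonical} if its endpoints lie in $[m]$ and every $i\in[m]$ is both a left endpoint and a right endpoint of some interval.

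Any representation can be made canonical. Sort the endpoints, putting left endpoints first in case of equality. The sorted list splits into groups, each formed by a maximal run of left endpoints and the following maximal run of right endpoints. Move the endpoints of the $i$th group to $i$. From now on, $P$ is given by a canonical representation on $[m]$. In particular, $n\geq m$.

\subsubsection*{Matchings.}
A matching is \emph{near-perfect} if it misses exactly one vertex. A graph is \emph{factor-critical} if each of its vertices is missed by some near-perfect matching. Odd cycles have this property. We use the following part of the Gallai--Edmonds theorem \cite[Section 3.2]{LP86}.

\begin{theorem}[Gallai and Edmonds]\label{thm:GE}
In a graph $G$, let $D$ be the set of vertices missed by some maximum matching, and let $A$ be the set of vertices outside $D$ that have a neighbour in $D$. Then every component of $G[D]$ is factor-critical, and every maximum matching contains a near-perfect matching of each of these components. The number of components is $|A|$ plus the number of vertices missed by a maximum matching.
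\end{theorem}

\subsection{Our contribution}

Our main tool is an algorithm for partitioning a graph into single vertices, edges, and odd cycles from a given list (Theorem~\ref{thm:greedy} in Section~\ref{sec:tool}). It selects triangles greedily, subject to keeping the number of single vertices at its minimum. Its guarantee is stated separately for triangles and for longer cycles, and we need both terms. In Section~\ref{sec:alg}, we use it to prove the following theorem.

\begin{theorem}\label{thm:main}
Given an interval order $P$, one can find in deterministic polynomial time a linear extension with at most $\frac97\,s(P)$ jumps.
\end{theorem}

The starting point is the identity $s(P)=n-m+\tau$, where $\tau$ is the optimum of such a partition problem. Applying Theorem~\ref{thm:greedy} once gives the ratio $4/3$, and the only tight case in this estimate comes from the triangles of an optimal partition. These triangles are of two kinds. Each triangle of the first kind contributes at least $1/2$ to the term $n-m$, which dilutes the loss. Triangles of the second kind have a rigid geometric structure, and we build a reduced instance in which they cause no loss. The better of the two solutions has ratio $9/7$.

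In Section~\ref{sec:hard}, we prove that the ratio cannot be brought arbitrarily close to $1$.

\begin{theorem}\label{thm:hard}
There is a constant $\varepsilon>0$ such that it is NP-hard to approximate the jump number of interval orders within $1+\varepsilon$.
\end{theorem}

The problem is therefore APX-complete. We do not determine its exact approximation threshold, and we make no attempt to optimize $\varepsilon$.

\subsection{Related work}

The jump number can be computed in polynomial time for cycle-free orders \cite{DRW82}, N-free orders \cite{Riv83}, orders of bounded width \cite{CP85}, and semiorders \cite{AH94}. The last class consists of the interval orders that can be represented by intervals of equal length.

For general interval orders, the work closest to ours is that of Mitas \cite{Mit91} and Krysztowiak \cite{Kry13}. Mitas described the jump number through a graph on the endpoints of the canonical representation, and reduced the problem to packing edges and certain odd cycles. Krysztowiak recast this as a set cover problem; see also the refined analysis of Yuan and Kan \cite{YK15}. The reduction in Section~\ref{sec:reduction} is a version of these formulations. We give a full proof because our analysis depends on the exact positions of the endpoints.

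Covering as many vertices as possible by disjoint edges and prescribed factor-critical subgraphs was studied by Cornu\'ejols, Hartvigsen and Pulleyblank \cite{CHP82} and by Hell and Kirkpatrick \cite{HK84}. Lemma~\ref{lem:augment} belongs to that theory, and we include its proof for completeness. The idea of choosing large sets without increasing the number of singletons comes from the semi-local optimization of Duh and F\"urer \cite{DF97}, who obtained the ratio $4/3$ for $3$-set cover.

\section{Partitions into edges and odd cycles}\label{sec:tool}

Let $H$ be a graph on a vertex set $V$. Let $\cO$ be an explicitly given family of subsets of $V$, each of which is the vertex set of an odd cycle of $H$, not necessarily induced. We call the members of $\cO$ \emph{odd sets}. An odd set is a \emph{triple} if it has three vertices, and it is \emph{long} otherwise.

By a \emph{partition} of $W\subseteq V$ we always mean a partition into singletons, edges of $H$, and odd sets. Singletons and edges have cost $1$, and an odd set of size $2k+1$ has cost $k$. For a partition $\Pi$ of $W$, let $\sigma(\Pi)$, $t(\Pi)$ and $w(\Pi)$ be its numbers of singletons, triples and long sets. Its total cost is
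\begin{equation}\label{eq:cost}
c(\Pi)=\frac{|W|+\sigma(\Pi)-t(\Pi)-w(\Pi)}{2}.
\end{equation}
We also define
\[
\Psi(\Pi)=c(\Pi)+\tfrac13\,t(\Pi)+\tfrac12\,w(\Pi).
\]

\begin{theorem}\label{thm:greedy}
Given $H$ and $\cO$, one can find in polynomial time a partition of $V$ whose cost is at most $\Psi(\Pi)$ for every partition $\Pi$ of $V$.
\end{theorem}

Let $\sigma^*(W)$ denote the minimum number of singletons in a partition of $W$. We first show that this minimum can be reached by small changes to the odd sets.

\begin{lemma}\label{lem:augment}
Let $\Pi$ be a partition of $W$ with $\sigma(\Pi)>\sigma^*(W)$. Then there is a partition of $W$ with fewer singletons that contains all but at most one of the odd sets of $\Pi$, and at most one other odd set.
\end{lemma}

\begin{proof}
Suppose that there is no such partition. Let $G$ be the subgraph of $H$ induced by the vertices of $W$ that lie in no odd set of $\Pi$. The edges of $\Pi$ form a maximum matching of $G$, since a larger matching would leave fewer singletons. Take $D$ and $A$ as in Theorem~\ref{thm:GE}. Then $G[D]$ has $|A|+\sigma(\Pi)$ components.

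No vertex $v\in D$ is adjacent to a vertex $y$ of an odd set $O\in\Pi$. Otherwise, a maximum matching of $G$ missing $v$, the edge $vy$, and a perfect matching of $O-y$ would give a partition of the required kind. Hence, in $H[W]$, every edge leaving a component of $G[D]$ ends in $A$.

\begin{claim}\label{cl:single}
Every partition of a component $Q$ of $G[D]$ contains a singleton.
\end{claim}
\begin{proof}
Suppose not, and take a partition of $Q$ that has no singleton and has as few odd sets as possible. Since $|Q|$ is odd, the number of odd sets is odd.

Assume that there are at least three. Let $M$ consist of the edges of the partition and a near-perfect matching of each odd set. As $Q$ is factor-critical, $M$ has an augmenting path in $Q$, and the ends of this path lie in different odd sets. Take a subpath that runs from a vertex $y$ of an odd set $O$ to a vertex $y'$ of another odd set $O'$, and has no inner vertex in an odd set. Its first and last edges are not in $M$. Exchange the matching and non-matching edges along this subpath, and match $O-y$ and $O'-y'$ perfectly. This removes two odd sets and creates no singleton, contrary to our choice.

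Thus the partition of $Q$ has exactly one odd set. Take a maximum matching of $G$ that misses a vertex of $Q$. By Theorem~\ref{thm:GE}, none of its edges leaves $Q$, so we can replace its edges in $Q$ by the partition of $Q$. Together with the odd sets of $\Pi$, this gives a partition of $W$ with fewer singletons and one new odd set, a contradiction.
\end{proof}

Now let $\Pi'$ be any partition of $W$. A part that has $j\geq1$ vertices in $A$ meets at most $j$ components of $G[D]$, because deleting $j$ vertices from an edge or a cycle leaves at most $j$ paths. A part that avoids $A$ and meets a component lies inside that component. Therefore at least $\sigma(\Pi)$ components are unions of parts of $\Pi'$. By Claim~\ref{cl:single}, we get $\sigma(\Pi')\geq\sigma(\Pi)$. This contradicts $\sigma(\Pi)>\sigma^*(W)$.
\end{proof}

A partition of $W$ with $\sigma^*(W)$ singletons can thus be found in polynomial time. Start with all singletons. In each step, try every way of deleting at most one odd set and adding at most one, and complete each choice by a maximum matching of the remaining vertices.

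\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $\sigma_0=\sigma^*(V)$. We maintain a family $\cT$ of disjoint triples, initially empty, and write $W=V\setminus\bigcup\cT$. While there is a triple $O\subseteq W$ with $\sigma^*(W\setminus O)=\sigma_0$, we add it to $\cT$. At the end, we output $\cT$ together with a partition of $W$ that has $\sigma_0$ singletons. This takes polynomial time. By \eqref{eq:cost}, the output has cost at most $(|V|+\sigma_0-|\cT|)/2$.

Let $\Pi$ be any partition of $V$. We transform it into a partition of the final set $W$, and follow the quantity $t-\sigma$. First, delete the $3|\cT|$ vertices of $\bigcup\cT$ one at a time. If the deleted vertex is a singleton, its part disappears. If it lies in an edge, that edge becomes a singleton. If it lies in an odd set, we replace the rest of that set by a perfect matching. Each deletion lowers $t-\sigma$ by at most one.

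Next, apply Lemma~\ref{lem:augment} until only $\sigma^*(W)=\sigma_0$ singletons remain. Each application lowers $\sigma$ by at least one and $t$ by at most one, so $t-\sigma$ does not decrease.

The resulting partition has no triple. Indeed, such a triple $O$ would satisfy $\sigma^*(W\setminus O)\leq\sigma_0$. The reverse inequality holds by the definition of $\sigma_0$, so the algorithm would not have stopped. We conclude that
\[
-\sigma_0\;\geq\; t(\Pi)-\sigma(\Pi)-3|\cT|.
\]
Using this, $\sigma_0\leq\sigma(\Pi)$, and \eqref{eq:cost}, we can bound the cost of the output by
\[
\frac{|V|+\sigma_0}{2}-\frac{t(\Pi)-\sigma(\Pi)+\sigma_0}{6}
\;\leq\;\frac{|V|+\sigma(\Pi)}{2}-\frac{t(\Pi)}{6}\;=\;\Psi(\Pi).\qedhere
\]
\end{proof}

\begin{remark}
A long set has cost at least $2$, so $\Psi(\Pi)\leq\frac43c(\Pi)$. When all odd sets are triples, this gives the ratio of Duh and F\"urer \cite{DF97} for $3$-set cover. On long sets, Theorem~\ref{thm:greedy} loses a factor of at most $5/4$. This is what allows us to go below $4/3$.
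\end{remark}

\section{Jump number algorithm for interval orders}\label{sec:alg}

We now prove Theorem~\ref{thm:main}. We first express the jump number in terms of partitions, then describe the algorithm, and finally bound its ratio.

\subsection{Reduction to a partition problem}\label{sec:reduction}

Replace each point $i\in[m]$ by two \emph{positions}: $2i-1$ for left endpoints and $2i$ for right endpoints. For $x\in S$, put $\lambda(x)=2a_x-1$ and $\rho(x)=2b_x$. Then $\lambda(x)$ is odd, $\rho(x)$ is even, $\lambda(x)<\rho(x)$, and
\[
x\prec y\iff\rho(x)<\lambda(y).
\]
Let $\Gamma$ be the multigraph on $[2m]$ that has an edge joining $\lambda(x)$ and $\rho(x)$ for every $x\in S$. We identify this edge with $x$. Since the representation is canonical, every component $K$ of $\Gamma$ has at least two vertices. Also, $|E(K)|\geq|V(K)|-1$. Summing over all components gives
\begin{equation}\label{eq:baseline}
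n-m=\sum_K\Bigl(|E(K)|-\tfrac12|V(K)|\Bigr)\;\geq\;\tfrac12\,\bigl|\{K:|V(K)|\geq3\}\bigr|.
\end{equation}

A component of $\Gamma$ is \emph{deficient} if it is a tree, contains neither $1$ nor $2m$, and has no edge joining two consecutive positions. Let $I=\{2,\dots,2m-1\}$. A \emph{block} of \emph{cost} $k\geq1$ is a set $\{p+1,\dots,p+2k\}\subseteq I$, and its \emph{flanks} are $p$ and $p+2k+1$. A block of cost $1$ is a \emph{domino}.

A block \emph{serves} a component if the component has a vertex in the block or has an edge joining the two flanks. A \emph{cover} is a family of blocks, possibly overlapping, that serves every deficient component. Let $\tau$ be the minimum total cost of a cover.

\begin{lemma}\label{lem:cover}
We have $s(P)=n-m+\tau$. Moreover, a cover of cost $d$ can be converted in polynomial time into a linear extension with at most $n-m+d$ jumps.
\end{lemma}

\begin{proof}
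Take a linear extension whose bumps are $(x_1,y_1),\dots,(x_\beta,y_\beta)$, in this order. We have $x_j\prec y_j$ and $x_{j+1}\not\prec y_j$, so
\[
1<\rho(x_1)<\lambda(y_1)<\rho(x_2)<\dots<\rho(x_\beta)<\lambda(y_\beta)<2m.
\]
Call the $2\beta$ inner terms \emph{used}. The terms alternate in parity. Hence the maximal runs of unused positions in $I$ are blocks, and their total cost is $m-1-\beta$.

We show that these blocks form a cover. Let $K$ be a deficient component that has no vertex in them. Then all its vertices are used. Assign the edge $x_j$ to $\rho(x_j)$ and the edge $y_j$ to $\lambda(y_j)$. Since $K$ is a tree, some edge $z$ of $K$ is assigned to both of its ends. Then $z=y_j=x_{j+1}$ for some $j$, so no position strictly between $\lambda(z)$ and $\rho(z)$ is used. As $K$ is deficient, there are positions between them. They form one of our blocks, and this block serves $K$. Thus $\tau\leq m-1-\beta$, and the number of jumps is $n-1-\beta\geq n-m+\tau$.

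Conversely, take a cover of cost $d$, and let $F$ be the union of its blocks. Since $F$ is a union of at most $d$ dominoes, the sum of $\lceil|R|/2\rceil$ over the maximal runs $R$ of $F$ is at most $d$. While some run has odd length, extend it by an adjacent position of $I$. Such a position exists because $|I|$ is even. The sum does not increase, even if two runs merge. In the end all runs have even length, and $|F|\leq2d$.

Now call the positions of $I\setminus F$ used, and denote them by $p_1<\dots<p_{2\beta}$. Then $\beta\geq m-1-d$, and these positions alternate in parity, starting with an even one. We assign an incident edge $e(p)$ to every used position $p$, treating each component $K$ of $\Gamma$ separately.
\begin{itemize}
\item If $K$ contains a cycle, possibly formed by two parallel edges, we assign distinct incident edges to all its vertices.
\item If $K$ is a tree with a vertex that is not used, we root it there and assign to every other vertex the edge to its parent.
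\item Otherwise, $K$ is a tree and all its vertices are used. It has an edge $z$ with no used position strictly between its ends: either $K$ has an edge joining consecutive positions, or $K$ is deficient and is served through the flanks of a block. We assign $z$ to both of its ends. Every other vertex gets the first edge of its path to $z$.
\end{itemize}
Put $x_j=e(p_{2j-1})$ and $y_j=e(p_{2j})$. By parity, $\rho(x_j)=p_{2j-1}$ and $\lambda(y_j)=p_{2j}$, so $x_j\prec y_j$. The only possible coincidences among these elements have the form $y_j=x_{j+1}$.

List $x_1,y_1,\dots,x_\beta,y_\beta$, writing each element once. If $z$ is listed before $z'$, then $z=e(p)$ and $z'=e(p')$ for some $p<p'$. Hence $\lambda(z)\leq p<p'\leq\rho(z')$, and so $z'\not\prec z$. The list is therefore a linear extension of the order induced on its elements, and it has at least $\beta$ bumps.

Insert the remaining elements one at a time. If the new element has no predecessor in the list, put it first. Otherwise, put it directly after its last predecessor. By transitivity, it then comes before all its successors in the list. An insertion of the first kind destroys no bump. An insertion of the second kind destroys at most one bump and creates at least one. The final list thus has at most $n-1-\beta\leq n-m+d$ jumps.
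\end{proof}

We next define an instance $(H,\cO)$ of the problem of Section~\ref{sec:tool}. Its vertex set $V$ is the set of deficient components of $\Gamma$. Two of them are adjacent in $H$ if some domino meets both.

Let $z\in S$ satisfy $\rho(z)-\lambda(z)=2k+1\geq3$. If the positions $\lambda(z),\dots,\rho(z)-1$ lie in $2k+1$ distinct deficient components, then we put the set $O$ of these components into $\cO$. Since $\rho(z)$ and $\lambda(z)$ lie in the same component, the members of $O$ form an odd cycle of $H$ in the order of their positions. We call $z$ the \emph{witness} of $O$, and the component containing $z$ the \emph{owner} of $O$. If several elements give the same set, we fix one of them as its witness.

\begin{lemma}\label{lem:partition}
A partition of $V$ can be converted in polynomial time into a cover of no greater cost. The minimum cost of a partition of $V$ is $\tau$.
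\end{lemma}

\begin{proof}
A singleton or an edge of $H$ is served by one domino. An odd set of size $2k+1$ is served by the block of cost $k$ between the ends of its witness. This proves the first statement.

For the second, take an optimal cover, and assign each deficient component to one block that serves it. Consider a block $J$ of cost $k$. It serves at most $2k+1$ components. We partition the components assigned to $J$ at cost at most $k$.

If there are $2k+1$ of them, they form an odd set. If all of them have a vertex in $J$, we split $J$ into $k$ dominoes and obtain at most $k$ singletons and edges.

In the remaining case, one assigned component contains both flanks and has no vertex in $J$, and there are at most $2k-1$ others. Choose a vertex in $J$ from each of the others, and let $j\in J$ be a position that is not chosen. The set $J-j$ consists of one run of odd length and one run of even length, possibly empty. Add the adjacent flank to the odd run. The two runs now split into $k$ dominoes, which together meet all assigned components. Again we obtain at most $k$ singletons and edges.
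\end{proof}

\subsection{Description of the algorithm}\label{sec:description}

A deficient component $K$ is \emph{short} if it consists of a single edge, with ends $j$ and $j+3$ for some $j$. Here $j$ is necessarily odd. Let $K^-$ and $K^+$ be the components of $\Gamma$ containing $j+1$ and $j+2$, respectively. The \emph{central domino} of $K$ is $\{j+1,j+2\}$, and it serves $K^-$, $K$ and $K^+$. The only odd set that $K$ can own is $\{K^-,K,K^+\}$.

If $K^+$ is also short, then its positions are $j+2$ and $j+5$, so $(K^+)^-=K$. The symmetric statement holds for $K^-$. The short components therefore split into \emph{strips}, that is, maximal sequences $K_1,\dots,K_\ell$ of short components with $K_{i+1}=K_i^+$. We also write $K_0=K_1^-$ and $K_{\ell+1}=K_\ell^+$. These two components are not short. They need not be deficient, and they need not be distinct.

The \emph{core} of a strip is $C=\{K_1,\dots,K_h\}$, where $h=\ell-1$ if $3$ divides $\ell$, and $h=\ell$ otherwise. Its \emph{ports} are $K_0$ and $K_{h+1}$. No port belongs to any core. We say that $C$ has \emph{type 1} or \emph{type 2} according as $h\equiv1$ or $h\equiv2\pmod 3$.

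The \emph{reduced instance} $(H',\cO')$ is obtained from $(H,\cO)$ as follows.
\begin{itemize}
\item For every core $C$ of type 1, delete $C$ and its deficient ports. Set $\kappa(C)=(h+2)/3$.
\item Then, for every core $C$ of type 2, delete $C$ and add a new vertex $v_C$. This vertex is adjacent only to those ports of $C$ that are still present. Set $\kappa(C)=(h-2)/3$.
\end{itemize}
Let $V'$ be the resulting vertex set, let $\cO'=\{O\in\cO:O\subseteq V'\}$, and let $\kappa=\sum_C\kappa(C)$.

\begin{lemma}\label{lem:lift}
A partition $\Pi'$ of $V'$ can be converted in polynomial time into a cover of cost at most $\kappa+c(\Pi')$.
\end{lemma}

\begin{proof}
Parts that contain no new vertex are served as in Lemma~\ref{lem:partition}. For a core $C$ of type 1, the $\kappa(C)$ central dominoes of $K_1,K_4,\dots,K_h$ serve $C$ and both of its ports.

For a core $C$ of type 2, the part containing $v_C$ is a singleton or an edge to a port, and it has cost $1$. The central dominoes of $K_1,K_4,\dots,K_{h-1}$ serve $C$ and $K_0$. Those of $K_2,K_5,\dots,K_h$ serve $C$ and $K_{h+1}$. Each of the two families has $\kappa(C)+1$ members. We take one that serves the port joined to $v_C$, or either one if $v_C$ is a singleton.
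\end{proof}

The algorithm is as follows.
\begin{enumerate}
\item Apply Theorem~\ref{thm:greedy} to $(H,\cO)$, and obtain a cover by Lemma~\ref{lem:partition}.
\item Apply Theorem~\ref{thm:greedy} to $(H',\cO')$, and obtain a second cover by Lemma~\ref{lem:lift}.
\item Convert the cheaper cover into a linear extension by Lemma~\ref{lem:cover}.
\end{enumerate}
Both instances have $O(n)$ vertices and at most $n$ odd sets, so the running time is polynomial.

\subsection{Proof of $9/7$-approximation}

We first determine how a short component can occur in an odd set.

\begin{lemma}\label{lem:geometry}
Let $O$ be an odd set with witness $z$, and let $K\in O$ be a short component other than the owner. Then one of the following holds:
\begin{enumerate}
\item $K$ contains $\lambda(z)+1$, and the owner is $K^+$;
\item $K$ contains $\rho(z)-1$, and the owner is $K^-$.
\end{enumerate}
In particular, $O$ has at most two such members, and they are neighbours of the owner on the cycle of $O$.
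\end{lemma}

\begin{proof}
Exactly one position $j$ of $K$ lies in $\{\lambda(z),\dots,\rho(z)\}$, and $\lambda(z)<j<\rho(z)$. If $j$ is even, then the other position of $K$ is $j-3$, so $j-3<\lambda(z)$. Since $\lambda(z)$ is odd, this forces $j=\lambda(z)+1$. Then $K^+$ contains $j-1=\lambda(z)$, so it is the owner. If $j$ is odd, the symmetric argument gives the second case.
\end{proof}

Fix a partition $\Pi$ of $V$ with $c(\Pi)=\tau$. Let $e$ be its number of edges and $w$ its number of long sets. Let $t_0$ be its number of triples with a short owner, and $t_1$ its number of other triples. The next lemma bounds the cost of the second cover. Note that $t_0$ does not appear in the bound.

\begin{lemma}\label{lem:reduced}
There is a partition $\Pi'$ of $V'$ with $\kappa+\Psi(\Pi')\leq\tau+e+t_1+w$.
\end{lemma}

\begin{proof}
Call a part of $\Pi$ \emph{absorbed} if it is an odd set whose owner lies in a core. For a core $C=\{K_1,\dots,K_h\}$, the parts absorbed by $C$ have the form $\{K_{i-1},K_i,K_{i+1}\}$ with $1\leq i\leq h$. They meet no other core. A member of a core is a \emph{stray} if it lies in no absorbed part.

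Suppose that $C$ absorbs $j$ triples and contains $r$ strays, and that these $j$ triples contain $q$ vertices outside $C$. These $q$ vertices are ports of $C$, so $q\leq2$, and
\begin{equation}\label{eq:count}
3j=h-r+q.
\end{equation}

We build $\Pi'$ in two steps.
\begin{itemize}
\item For every core $C$ of type 2, take those of the $q$ vertices above that belong to $V'$. If there is none, make $v_C$ a singleton. Otherwise, join one of them to $v_C$ by an edge, and make the other, if there is one, a singleton.
\item Keep every non-absorbed part $Q$ of $\Pi$ that is contained in $V'$. For every other non-absorbed part $Q$, partition $Q\cap V'$ into singletons and edges as cheaply as possible.
\end{itemize}
The triples absorbed by a core of type 1 are disjoint from $V'$, so $\Pi'$ is a partition of $V'$.

For a core $C$, let $\Delta(C)$ be $\kappa(C)$, plus the cost of the parts created for $C$ in the first step, minus $j$. For a non-absorbed part $Q$, let $\psi(Q)$ be the contribution to $\Psi(\Pi')$ of the parts created from $Q$, and let $c(Q)$ be its cost. Then
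\begin{equation}\label{eq:split}
\kappa+\Psi(\Pi')-\tau=\sum_C\Delta(C)+\sum_{Q\text{ non-absorbed}}\bigl(\psi(Q)-c(Q)\bigr).
\end{equation}
We pay for the first sum by charging the strays. Every stray is \emph{charged}, with one exception: the last member $K_h$ of a core of type 2 is not charged if it lies in an odd set of $\Pi$.

\begin{claim}\label{cl:core}
For every core $C$, the number of its charged strays is at least $\Delta(C)$.
\end{claim}
\begin{proof}
If $C$ has type 1, then \eqref{eq:count} gives
\[
\Delta(C)=\frac{h+2}{3}-j=\frac{r+2-q}{3},
\]
and this number is an integer. If $r=0$, it follows that $q=2$ and $\Delta(C)=0$. If $r\geq1$, then $\Delta(C)\leq(r+2)/3\leq r$. All $r$ strays are charged, so the claim holds.

Let $C$ have type 2. The parts created for $C$ cost $1$ if $q\leq1$, and at most $2$ if $q=2$. By \eqref{eq:count}, the number
\[
\kappa(C)+1-j=\frac{r+1-q}{3}
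\]
is an integer.

Suppose that $q\leq1$. Then either $r=0$, $q=1$ and $\Delta(C)=0$, or $r\geq2$ and $\Delta(C)\leq(r+1)/3\leq r-1$. This suffices, because at most one stray of $C$ is not charged.

Suppose that $q=2$. Then $r\geq1$ and $\Delta(C)\leq(r+2)/3\leq r$, so it is enough to show that all strays are charged. If $K_h$ is a stray in an odd set of $\Pi$, then the owner of this set is not in $C$. As $h\geq2$, Lemma~\ref{lem:geometry} shows that the owner is $K_{h+1}$. But then $K_{h+1}$ lies in a non-absorbed part, which contradicts $q=2$.
\end{proof}

For a non-absorbed part $Q$, let $\mathrm{ch}(Q)$ be its number of charged strays, and define
\[
\mathrm{loss}(Q)=\mathrm{ch}(Q)+\psi(Q)-c(Q).
\]

\begin{claim}\label{cl:loss}
We have $\mathrm{loss}(Q)\leq1$. If $Q$ is a singleton or a triple with a short owner, then $\mathrm{loss}(Q)\leq0$.
\end{claim}
\begin{proof}
Strays do not belong to $V'$. A singleton therefore has loss at most $0$. An edge with at most one stray has $\psi(Q)\leq1$, and an edge with two strays has $\psi(Q)=0$. In both cases the loss is at most $1$.

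Let $Q$ be an odd set of cost $k$. If $Q\subseteq V'$, then it has no stray, and its loss is $1/3$ or $1/2$. Otherwise $\psi(Q)\leq k$, since the cycle of $Q$ minus one vertex has a perfect matching with $k$ edges. The owner of $Q$ is not in a core, so Lemma~\ref{lem:geometry} gives $\mathrm{ch}(Q)\leq2$. It remains to consider $\mathrm{ch}(Q)=2$.

In this case, both neighbours of the owner on the cycle are charged strays. For one of them, say $K$, the owner is $K^+$. Since the owner is not in a core, $K$ is the last member of its core. Since $K$ is charged, this core has type 1. Hence the owner, being a port of this core, was deleted as well. So $Q\cap V'$ is contained in a path with $2k-2$ vertices. This gives $\psi(Q)\leq k-1$ and $\mathrm{loss}(Q)\leq1$.

Finally, suppose that $Q$ has a short owner. Since $Q$ is not absorbed, the owner is the last member $K_\ell$ of a strip whose length is divisible by $3$. Thus $Q=\{K_{\ell-1},K_\ell,K_{\ell+1}\}$. Here $K_{\ell-1}$ is the last member of a core of type 2, so it is deleted but not charged. The other two members are in no core. Therefore $\mathrm{ch}(Q)=0$ and $\psi(Q)\leq1=c(Q)$.
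\end{proof}

Every stray lies in exactly one non-absorbed part. By \eqref{eq:split} and Claims~\ref{cl:core} and~\ref{cl:loss},
\[
\kappa+\Psi(\Pi')-\tau\;\leq\sum_{Q\text{ non-absorbed}}\mathrm{loss}(Q)\;\leq\; e+t_1+w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d_1$ and $d_2$ be the costs of the two covers. Theorem~\ref{thm:greedy} and Lemmas~\ref{lem:partition}, \ref{lem:lift} and~\ref{lem:reduced} give
\[
d_1\leq\tau+\frac{t_0+t_1}{3}+\frac w2,\qquad d_2\leq\tau+e+t_1+w.
\]
Consequently,
\begin{equation}\label{eq:mix}
\min\{d_1,d_2\}\;\leq\;\frac67d_1+\frac17d_2\;\leq\;\tau+\frac{e+2t_0+3t_1+4w}{7}.
\end{equation}

The owner of a triple has an edge whose ends differ by $3$. If it is not short, it therefore has at least three vertices. Distinct parts of $\Pi$ have distinct owners, so \eqref{eq:baseline} gives $n-m\geq t_1/2$. We also have $\tau\geq e+t_0+t_1+2w$. By Lemma~\ref{lem:cover},
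\[
2s(P)=2(n-m)+2\tau\;\geq\;2e+2t_0+3t_1+4w.
\]
Together with \eqref{eq:mix}, this shows that the number of jumps in the output is at most
\[
n-m+\min\{d_1,d_2\}\;\leq\; s(P)+\frac27s(P).\qedhere
\]
\end{proof}

\section{Inapproximability}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by a reduction from three-dimensional matching. An instance consists of disjoint sets $X,Y,Z$, each of size $q$, and a family $T\subseteq X\times Y\times Z$. A \emph{matching} is a set of pairwise disjoint members of $T$. The reduction has to keep the term $n-m$ linear in $q$, so we use the following version with bounded occurrences.

\begin{theorem}[Petrank \cite{Pet94}]\label{thm:petrank}
There are constants $B$ and $\gamma<1$ for which the following holds. Given an instance in which every element occurs in at least one and at most $B$ members of $T$, it is NP-hard to distinguish between the case that there is a matching of size $q$ and the case that every matching has size at most $\gamma q$.
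\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $N=|T|\leq Bq$ and $m=3q+2N+2$. We use the points of $[m]$ as follows, from left to right:
\begin{itemize}
\item the point $1$;
\item one point $f(v)$ for every $v\in X\cup Y$;
\item two consecutive points $p_\theta$ and $p_\theta+1$ for every $\theta\in T$;
\item one point $f(z)$ for every $z\in Z$;
\item the point $m$.
\end{itemize}
The order $P$ has the intervals $[1,i]$ for $1\leq i\leq2q+1$ and $[i,m]$ for $m-q\leq i\leq m$. In addition, for every $\theta=(x,y,z)\in T$, it has the four intervals
\[
[p_\theta,\,p_\theta+1],\qquad[f(x),\,p_\theta+1],\qquad[f(y),\,p_\theta],\qquad[p_\theta+1,\,f(z)].
\]
Every point is both a left and a right endpoint, so the representation is canonical. We have $n=3q+4N+2$. Hence $s(P)=2N+\tau$ by Lemma~\ref{lem:cover}.

The intervals $[1,i]$ form a component of $\Gamma$ that contains the position $1$. The intervals $[i,m]$ form a component that contains the position $2m$. Every other component corresponds to an element $v\in X\cup Y\cup Z$, and we denote it by $K_v$.
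\begin{itemize}
\item For $x\in X$, the edges of $K_x$ are $[f(x),p_\theta+1]$ and $[p_\theta,p_\theta+1]$, for all $\theta$ containing $x$.
\item For $y\in Y$, the edges of $K_y$ are $[f(y),p_\theta]$, for all $\theta$ containing $y$.
\item For $z\in Z$, the edges of $K_z$ are $[p_\theta+1,f(z)]$, for all $\theta$ containing $z$.
\end{itemize}
Each $K_v$ is a tree, and none of its intervals is a single point. These are therefore the deficient components, and $|V|=3q$.

\begin{claim}\label{cl:triples}
The triples in $\cO$ are exactly the sets $\{K_x,K_y,K_z\}$ with $(x,y,z)\in T$.
\end{claim}
\begin{proof}
A triple is witnessed by an interval $[i,i+1]$ in a deficient component, and its other two members contain the positions $2i$ and $2i+1$. For $\theta=(x,y,z)$, the interval $[p_\theta,p_\theta+1]$ belongs to $K_x$, the position $2p_\theta$ belongs to $K_y$, and the position $2p_\theta+1$ belongs to $K_z$. This gives the stated triples.

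Any other interval $[i,i+1]$ in a deficient component has $i=f(y)$ for some $y\in Y$, or $i+1=f(z)$ for some $z\in Z$. In the first case, $2i$ lies in the component of the position $1$. In the second case, $2i+1$ lies in the component of the position $2m$. Neither component is deficient, so no further triple arises.
\end{proof}

If $T$ has a matching of size $q$, then $V$ can be partitioned into $q$ triples. By Lemma~\ref{lem:partition}, $s(P)\leq2N+q$.

Suppose instead that every matching has size at most $\gamma q$. Let $\Pi$ be any partition of $V$, with $t$ triples and $w$ long sets. By Claim~\ref{cl:triples}, $t\leq\gamma q$. Since $3t+5w\leq3q$, we obtain $t+w\leq(3+2\gamma)q/5$. By \eqref{eq:cost},
\[
c(\Pi)\;\geq\;\frac{3q-t-w}{2}\;\geq\; q+\frac{(1-\gamma)q}{5}.
\]
Thus $s(P)\geq2N+q+(1-\gamma)q/5$.

Since $2N+q\leq(2B+1)q$, an approximation within $1+\varepsilon$ distinguishes the two cases of Theorem~\ref{thm:petrank} whenever $0<\varepsilon<(1-\gamma)/(10B+5)$.
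\end{proof}

\begin{thebibliography}{99}

\bibitem{AH94}
A.~von Arnim and C.~de la Higuera.
Computing the jump number on semi-orders is polynomial.
\emph{Discrete Applied Mathematics}, 51, 1994.

\bibitem{CM72}
M.~Chein and P.~Martin.
Sur le nombre de sauts d'une for\^et.
\emph{Comptes Rendus de l'Acad\'emie des Sciences, Paris}, 275, 1972.

\bibitem{CP85}
C.~J. Colbourn and W.~R. Pulleyblank.
Minimizing setups in ordered sets of fixed width.
\emph{Order}, 1, 1985.

\bibitem{CHP82}
G.~Cornu\'ejols, D.~Hartvigsen, and W.~R. Pulleyblank.
Packing subgraphs in a graph.
\emph{Operations Research Letters}, 1, 1982.

\bibitem{DRW82}
D.~Duffus, I.~Rival, and P.~Winkler.
Minimizing setups for cycle-free ordered sets.
\emph{Proceedings of the American Mathematical Society}, 85, 1982.

\bibitem{DF97}
R.~Duh and M.~F\"urer.
Approximation of $k$-set cover by semi-local optimization.
In \emph{Proceedings of the 29th ACM Symposium on Theory of Computing}, 1997.

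\bibitem{Fel90}
S.~Felsner.
A $3/2$-approximation algorithm for the jump number of interval orders.
\emph{Order}, 6, 1990.

\bibitem{Fis85}
P.~C. Fishburn.
\emph{Interval Orders and Interval Graphs}.
Wiley, 1985.

\bibitem{HK84}
P.~Hell and D.~G. Kirkpatrick.
Packings by cliques and by finite families of graphs.
\emph{Discrete Mathematics}, 49, 1984.

\bibitem{Kry13}
P.~Krysztowiak.
An improved approximation ratio for the jump number problem on interval orders.
\emph{Theoretical Computer Science}, 513, 2013.

\bibitem{LP86}
L.~Lov\'asz and M.~D. Plummer.
\emph{Matching Theory}.
North-Holland, 1986.

\bibitem{Mit91}
J.~Mitas.
Tackling the jump number of interval orders.
\emph{Order}, 8, 1991.

\bibitem{Pet94}
E.~Petrank.
The hardness of approximation: gap location.
\emph{Computational Complexity}, 4, 1994.

\bibitem{Pul81}
W.~R. Pulleyblank.
On minimizing setups in precedence constrained scheduling.
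Technical report, University of Bonn, 1981.

\bibitem{Riv83}
I.~Rival.
Optimal linear extensions by interchanging chains.
\emph{Proceedings of the American Mathematical Society}, 89, 1983.

\bibitem{Sys95}
M.~M. Sys{\l}o.
The jump number problem on interval orders: a $3/2$ approximation algorithm.
\emph{Discrete Mathematics}, 144, 1995.

\bibitem{YK15}
C.~Yuan and H.~Kan.
A refined analysis on the jump number problem of interval orders.
\emph{Information Processing Letters}, 115, 2015.

\end{thebibliography}
\end{document}
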